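\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{slepian}{Comparison Inequality}

\title[Gaussian maxima without conditioning]{Gaussian maxima without conditioning, and a short proof of an omega result for random multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Harper's lower bound for the upper tail of the maximum of a stationary Gaussian sequence. It applies Slepian's inequality once and then intersects three independent events. From this bound we deduce directly Harper's estimate for the supremum of a random sum over primes, and his omega result for the sum of a Rademacher random multiplicative function. All three statements are obtained in slightly stronger form.
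\end{abstract}

\maketitle

\section{Introduction}

Let $Z_0,\dots,Z_{n-1}$ be jointly normal random variables with mean zero and variance one. Suppose that they are \emph{stationary}, meaning that $\E Z_iZ_j=r(|i-j|)$ for some function $r$. We seek lower bounds for $\p(\max_j Z_j>u)$ that remain useful when $u$ is close to the typical size of the maximum. In that range entropy methods are too coarse, and asymptotic formulae for $u\to\infty$ do not yet apply. Harper \cite{H} found a bound that does work there, and we prove it in the following form. As usual, $\Phi$ is the standard normal distribution function.

\begin{theorem}\label{th}
Suppose that $1>r(1)\ge r(2)\ge\dots\ge0$. Then for every $u\ge1$,
\begin{multline*}
\p\Bigl(\max_{0\le j<n}Z_j>u\Bigr)\ge n\,\frac{e^{-u^2/2}}{17u}\,
\min\Biggl\{1,\sqrt{\frac{1-r(1)}{u^2r(1)}}\Biggr\}\\
\times\prod_{j=1}^{n-1}\Phi\biggl(u\sqrt{1-r(j)}\Bigl(1-\frac1{u^2(1-r(j))}\Bigr)\biggr),
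\end{multline*}
where the minimum is read as $1$ if $r(1)=0$.
\end{theorem}

This contains Theorem 1 of \cite{H}. That statement has $40$ in place of $17$, has an unspecified $O(\cdot)$ term inside $\Phi$, and assumes that $r(1)(1+2u^{-2})\le1$.

The proof in \cite{H} goes through two propositions, and so does the shorter account in \cite[\S2.1]{HP}. One conditions on a variable exceeding $u$, renormalizes the others, and compares the resulting conditional correlations with those of a weighted random walk. We keep three ideas from that work: counting exceedances, Slepian's inequality and the reflection principle. Our observation is that the conditioning step can be dropped. After one sign change, Slepian's inequality applies to the original variables, and the model they are compared with can be written in one line.

We turn to the main application in \cite{H}. Write $L=\log\log x$ throughout, and let $p$ run over primes.

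\begin{corollary}\label{cosup}
Let $(\xi_p)$ be independent, and either all standard normal or all Rademacher (uniform on $\{\pm1\}$). For large $x$,
\[
\p\biggl(\sup_{1\le t\le2L^2}\sum_{p\le x}\xi_p\frac{\cos(t\log p)}{p^{1/2+1/\log x}}\le L-3\sqrt{\log L}\biggr)\ll\frac{\log\log L}{\log L}.
\]
The same holds with the sum extended over all primes.
\end{corollary}

This contains Corollary 2 of \cite{H}, where the level is $L-\log L+O((\log L)^{3/4})$ and the probability is $O((\log L)^{-1/2})$.

Now take independent Rademacher variables $f(p)$. Put $f(m)=\prod_{p\mid m}f(p)$ for squarefree $m$ and $f(m)=0$ otherwise, and let $M(x)=\sum_{m\le x}f(m)$. This model is due to Wintner \cite{W}. Hal\'asz \cite{Hal} showed that large values of the sum in Corollary \ref{cosup} force large values of $|M|$, and his argument gives the following.

\begin{corollary}\label{coM}
For every $A>2$, almost surely $M(x)\ne O\bigl(\sqrt x\,(\log\log x)^{-A}\bigr)$.
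\end{corollary}

Corollary 3 of \cite{H} is the range $A>5/2$. The exponent $2$ also appears, for a related model, in \cite[Proposition 2]{HZ}. Our aim is a simple proof and not a record: by a much longer argument, Harper \cite{HL} later found fluctuations of size $\sqrt x(\log\log x)^{1/4-o(1)}$, and the exponent $1/4$ is now known to be sharp \cite{DP,V}.

In \cite{H} the corollaries are not deduced from the theorem. Here they are, and two changes remove most of the work.
\begin{itemize}
\item We apply Theorem \ref{th} to an exactly stationary sequence whose distant blocks are exactly independent (Section \ref{secmodel}). The sum over primes is compared with this sequence once, and a single extra normal variable absorbs all errors in the covariances (Section \ref{secnt}). Crude covariance estimates therefore suffice, and no quantitative normal comparison inequality is needed.
\item We pass from normal to Rademacher coefficients by Lindeberg's replacement method, applied to a smoothed maximum as in Chatterjee \cite{C}, in place of Stein's method. We then need to discard only the primes up to $L^6$, where \cite{H} discards those up to $\log^8x$. This saves a factor $L^{1-o(1)}$, so the refinement in \cite[\S7]{H}, which saves about $L^{1/2}$, becomes unnecessary.
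\end{itemize}
The use of many blocks, the spacing of the sample points and the treatment of the discarded primes follow \cite[\S6]{H}. Adding a common normal variable before a comparison is a familiar device from Kahane's theory of multiplicative chaos \cite{K}. We do not revisit the application to Pickands' constants, which is superseded by \cite{HP}.

\section{Proof of Theorem \ref{th}}

We use Slepian's inequality in its standard form \cite[Corollary 3.12]{LT}.

\begin{slepian}
Let $U$ and $V$ be centred normal vectors with $\E U_i^2=\E V_i^2$ and $\E U_iU_j\le\E V_iV_j$ for all $i,j$. Then $\p(U_i\le u_i\ \forall i)\le\p(V_i\le u_i\ \forall i)$ for all real numbers $u_i$.
\end{slepian}

Write $r_j=r(j)$ and $s_j=r_j/(1-r_j)$, so that $s_1\ge s_2\ge\dots\ge0$. Let $G,\eta_1,\eta_2,\dots$ be standard normal variables and $W$ a standard Brownian motion, all independent. For $1\le j<n$ put
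\[
X_j=r_jG+(1-r_j)W(s_j)+\sqrt{1-r_j}\,\eta_j .
\]
Then $\E X_j^2=1$ and $\E GX_j=r_j$, and for $j<k$,
\[
\E X_jX_k=r_jr_k+(1-r_j)r_k=r_k\le r_{k-j}=\E Z_jZ_k .
\]
So the Comparison Inequality applies to $U=(-G,X_1,\dots,X_{n-1})$ and $V=(-Z_0,Z_1,\dots,Z_{n-1})$, with thresholds $(-u,u,\dots,u)$. Splitting according to the last index $m$ with $Z_m>u$, and using stationarity, we get
\begin{align*}
\p\Bigl(\max_jZ_j>u\Bigr)&=\sum_{m=0}^{n-1}\p(Z_0>u,\ Z_j\le u\text{ for }1\le j<n-m)\\
&\ge n\,\p(Z_0>u,\ Z_j\le u\text{ for }1\le j<n)\\
&\ge n\,\p(G>u,\ X_j\le u\text{ for }1\le j<n).
\end{align*}
The last event contains the intersection of the three independent events
\[
u<G\le u+\frac1u,\qquad
\max_{0\le s\le s_1}W(s)\le\frac1u,\qquad
\sqrt{1-r_j}\,\eta_j\le(1-r_j)u-\frac1u\ \ \forall j<n,
\]
because on that intersection
\[
X_j\le r_j\Bigl(u+\frac1u\Bigr)+\frac{1-r_j}u+(1-r_j)u-\frac1u=u .
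\]
The first event has probability at least $e^{-(u+1/u)^2/2}/(u\sqrt{2\pi})\ge0.089\,e^{-u^2/2}/u$. By the reflection principle \cite[\S13.4]{GS}, the second has probability $\p(|G|\le b)$ with $b=1/(u\sqrt{s_1})$. This is at least $0.68\min\{1,b\}$, by concavity in $b$. The probability of the third is the product in the theorem. Since $0.089\cdot0.68>1/17$, the proof is complete. \qed

\section{Application to a logarithmically correlated sequence}\label{secmodel}

Write $\log^+z=\max\{\log z,0\}$.

\begin{proposition}\label{prop}
Let $v$ be large and $n=\lfloor e^v/\sqrt v\rfloor$. There is a centred Gaussian sequence $(Y_j)_{j\ge0}$ with $\E Y_j^2=v$ and $\E Y_iY_j=\log^+(n/|i-j|)$ for $i\ne j$. For every integer $T\ge1$ it satisfies
\[
\p\Bigl(\max_{0\le j<2Tn}Y_j\le\sqrt2\,v\Bigr)\le\exp\bigl(-cT\sqrt{\log v}/v^2\bigr),
\]
where $c>0$ is an absolute constant.
\end{proposition}

\begin{proof}
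Existence is a case of P\'olya's criterion. The sequence $v,\log^+(n/1),\log^+(n/2),\dots$ is convex, since $v-\log n\ge\log2$, and it is eventually zero. It is therefore a nonnegative combination of the sequences $(\max\{m-j,0\})_{j\ge0}$. Each of these is the covariance sequence of a moving sum of $m$ independent standard normals.

Apply Theorem \ref{th} to $Z_j=Y_j/\sqrt v$, $0\le j<n$, with $u=\sqrt{2v}$. Put $E=e^v/n\asymp\sqrt v$, so that $u^2(1-r(j))=2\log(jE)$ for $1\le j<n$. For $a\ge2$ we have $1-\Phi(a-1/a)\ll e^{-a^2/2}/a$, and
\[
\sum_{j<n}\frac1{jE\sqrt{\log(jE)}}\ll\frac{\sqrt v}E\ll1 .
\]
As each factor in the product in Theorem \ref{th} is at least $1/2$, that product is $\gg1$. The minimum in the theorem is at least $\sqrt{1-r(1)}/u\gg\sqrt{\log v}/v$. Hence
\[
\p\Bigl(\max_{0\le j<n}Y_j>\sqrt2\,v\Bigr)\gg\frac{ne^{-v}}{\sqrt v}\cdot\frac{\sqrt{\log v}}v\gg\frac{\sqrt{\log v}}{v^2}.
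\]
The $T$ blocks $(Y_j)_{2kn\le j<(2k+1)n}$, $0\le k<T$, have the same law. They are uncorrelated and hence independent, so the result follows.
\end{proof}

\section{Application to the sum over primes}\label{secnt}

We now prove Corollaries \ref{cosup} and \ref{coM}. Let $x$ be large, set $\sigma=1/\log x=e^{-L}$, $y=L^6$ and $\lambda=\sqrt{\log L}$, and define
\[
S(t)=\sum_{y<p\le x}\xi_p\frac{\cos(t\log p)}{p^{1/2+\sigma}} .
\]

\subsection{Covariances}
We need two classical bounds for the zeta function \cite[Theorem 6.7]{MV}, valid for $1<\Re s\le2$:
\begin{align*}
\log|(s-1)\zeta(s)|&=O(1)&&\text{if }|\Im s|\le7/8,\\
\bigl|\log|\zeta(s)|\bigr|&\le\log\log(|\Im s|+4)+O(1)&&\text{if }|\Im s|\ge7/8.
\end{align*}
With the Euler product, they show that for $|\tau|\le4L^2$,
\begin{equation}\label{zeta}
\sum_p\frac{\cos(\tau\log p)}{p^{1+2\sigma}}=\log|\zeta(1+2\sigma+i\tau)|+O(1)
=\log^+\frac1{\sigma+|\tau|}+O(\log\log L).
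\end{equation}
Also, by Chebyshev's bound $\pi(z)\ll z/\log z$ and partial summation,
\begin{equation}\label{rest}
\sum_{p\le y}\frac1{p^{1+2\sigma}}+\sum_{p>x}\frac1{p^{1+2\sigma}}\ll\log\log y+1\ll\log\log L .
\end{equation}
Use $2\cos\alpha\cos\beta=\cos(\alpha-\beta)+\cos(\alpha+\beta)$, and apply \eqref{zeta} with $\tau=t\pm t'$. Together with \eqref{rest}, this gives an absolute constant $C>0$ such that
\begin{equation}\label{cov}
\Bigl|2\,\E S(t)S(t')-\log^+\frac1{\sigma+|t-t'|}\Bigr|\le K:=C\log\log L
\end{equation}
for all $t,t'\in[1,2L^2]$.

\subsection{Comparison with the model}
Suppose first that the $\xi_p$ are normal. In Proposition \ref{prop} take $v=L-2K$ and $T=\lfloor L^2/2\rfloor$. Sample $S$ at the points
\[
t_j=1+j/n\in[1,2L^2],\qquad0\le j<2Tn .
\]
By \eqref{cov}, each $\sqrt2\,S(t_j)$ has variance at least $L-K=v+K$. For $i\ne j$, the correlation of $S(t_i)$ and $S(t_j)$ is therefore at most
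\[
\frac{\log^+(n/|i-j|)+K}{v+K}.
\]
This is exactly the correlation of the variables $Y_j+\sqrt KG$, where $G$ is an independent standard normal, and these variables have variance $v+K$. Normalize both families to variance one and apply the Comparison Inequality. Since $v-\lambda>0$, we obtain
\begin{align}
\p\Bigl(\max_jS(t_j)\le v-\lambda\Bigr)&\le\p\Bigl(\max_jY_j+\sqrt KG\le\sqrt2(v-\lambda)\Bigr)\notag\\
&\le\p\Bigl(\max_jY_j\le\sqrt2\,v\Bigr)+\p\bigl(\sqrt KG\le-\sqrt2\,\lambda\bigr)\ll\frac K{\lambda^2}.\label{gauss}
\end{align}
The last step uses Proposition \ref{prop}, with $T\gg v^2$, and Chebyshev's inequality.

\subsection{Completion of the proofs}
The number of sample points is at most $L^2e^L$. By Lemma \ref{lind} in Appendix \ref{appB}, passing to Rademacher coefficients lowers the level in \eqref{gauss} by $2$ and adds
\[
O\Bigl(L^2\sum_{p>y}p^{-3/2}\Bigr)=O(1/L)
\]
to the probability. So for either kind of coefficient, $\max_jS(t_j)>v-\lambda-2$ with probability $1-O(K/\lambda^2)$.

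Let $t^*$ be the first $t_j$ at which this maximum is attained. It is independent of the $\xi_p$ with $p\notin(y,x]$. Conditionally on $t^*$, the terms of the sum in Corollary \ref{cosup} that are missing from $S(t^*)$ have a total with mean zero and variance $O(K)$, by \eqref{rest}. This is true whether that sum runs over $p\le x$ or over all $p$. By Chebyshev's inequality, their total is at least $-\lambda$ with probability $1-O(K/\lambda^2)$. Since $v-2\lambda-2\ge L-3\lambda$ for large $x$, Corollary \ref{cosup} follows. \qed

\medskip
Finally, fix $A>2$. Let $B_x$ be the event in Corollary \ref{cosup}, with $\xi_p=f(p)$ and the sum taken over all primes. By Lemma \ref{hal} in Appendix \ref{appA}, outside a null set the bound $M(z)=O(\sqrt z(\log\log z)^{-A})$ implies that $B_x$ occurs for all large integers $x$. This has probability at most $\liminf_x\p(B_x)=0$, which proves Corollary \ref{coM}. \qed

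\appendix

\section{From partial sums to sums over primes}\label{appA}

The argument here is Hal\'asz's \cite{Hal}; compare \cite[Appendix A]{H}.

\begin{lemma}\label{hal}
Let $A>0$. Almost surely, if $M(z)=O(\sqrt z(\log\log z)^{-A})$ as $z\to\infty$, then for all large $x$,
\[
\sup_{1\le t\le2L^2}\sum_pf(p)\frac{\cos(t\log p)}{p^{1/2+1/\log x}}\le L-(A-2)\log L+O(\log\log L).
\]
The implied constants may depend on $A$ and on the realization of $f$.
\end{lemma}

\begin{proof}
Almost surely $\sum_pf(p)p^{-s}$ converges at every point $s=1/2+1/k$, $k\ge1$, since the variances of its terms are summable. Being a Dirichlet series, it then converges locally uniformly in $\Re s>1/2$. Hence
\[
F(s):=\prod_p\Bigl(1+\frac{f(p)}{p^s}\Bigr)=\exp\Bigl(\sum_p\frac{f(p)}{p^s}-\frac12\sum_p\frac1{p^{2s}}+O(1)\Bigr)
\]
is holomorphic in that half-plane. For $\Re s>1$, partial summation gives $F(s)=s\int_1^\infty M(z)z^{-s-1}\,dz$. Under the assumed bound on $M$, the right side is holomorphic for $\Re s>1/2$, so the identity persists there.

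Take $s=1/2+\sigma+it$ with $\sigma=1/\log x$ and $1\le t\le2L^2$. Splitting the integral at $z=e^{\sqrt{\log x}}$, where $\log\log z=L/2$, gives
\[
|F(s)|\ll L^2\bigl(\sqrt{\log x}+L^{-A}\log x\bigr)\ll L^{2-A}e^L .
\]
Now take logarithms, noting that $\Re\sum_pp^{-2s}=O(\log\log L)$ by \eqref{zeta}.
\end{proof}

\section{Replacing normal coefficients by signs}\label{appB}

The following is Lindeberg's method, in the form used for maxima in \cite{C}.

\begin{lemma}\label{lind}
Let $J\ge3$, and let $a_p=(a_{p,j})_j$ be finitely many vectors in $\R^J$. Let $(\varepsilon_p)$ be independent Rademacher variables and $(g_p)$ independent standard normals. For every real $w$,
\[
\p\Bigl(\max_j\sum_p\varepsilon_pa_{p,j}\le w-2\Bigr)\le\p\Bigl(\max_j\sum_pg_pa_{p,j}\le w\Bigr)+O\Bigl(\log^2J\sum_p\|a_p\|_\infty^3\Bigr),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $\beta=\log J\ge1$ and $Q(z)=\beta^{-1}\log\sum_je^{\beta z_j}$, so that $\max_jz_j\le Q(z)\le\max_jz_j+1$. Fix a smooth $\psi:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$, and let $h(z)=\psi(Q(z)-w)$. Then
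\[
\mathbf 1\{\max_jz_j\le w-2\}\le h(z)\le\mathbf 1\{\max_jz_j\le w\}.
\]
The $k$th derivative of $\theta\mapsto Q(z+\theta a)$ is $\beta^{k-1}$ times the $k$th cumulant of $a_j$, when $j$ is drawn with probability proportional to $e^{\beta(z_j+\theta a_j)}$. For $k\le3$ it is thus $O(\beta^{k-1}\|a\|_\infty^k)$. By the chain rule, the third derivative of $\theta\mapsto h(z+\theta a)$ is $O(\beta^2\|a\|_\infty^3)$, uniformly in $z$ and $\theta$. Since $\varepsilon_p$ and $g_p$ have the same mean and variance, Taylor's theorem gives
\[
\E h(z+\varepsilon_pa_p)-\E h(z+g_pa_p)=O(\beta^2\|a_p\|_\infty^3)\qquad\text{for all }z\in\R^J .
\]
Replace the $\varepsilon_p$ by the $g_p$ one at a time, and add the errors.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} S. Chatterjee, \emph{A simple invariance theorem}, arXiv:math/0508213 (2005).

\bibitem{DP} B. Durkan and A. Pearce-Crump, \emph{A sharp almost sure upper bound for partial sums of random multiplicative functions}, arXiv:2607.29429 (2026).

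\bibitem{GS} G. R. Grimmett and D. R. Stirzaker, \emph{Probability and Random Processes}, 3rd ed., Oxford Univ. Press, 2001.

\bibitem{Hal} G. Hal\'asz, \emph{On random multiplicative functions}, Hubert Delange Colloquium (Orsay, 1982), Publ. Math. Orsay \textbf{83} (1983), 74--96.

\bibitem{H} A. J. Harper, \emph{Bounds on the suprema of Gaussian processes, and omega results for the sum of a random multiplicative function}, Ann. Appl. Probab. \textbf{23} (2013), 584--616.

\bibitem{HZ} A. J. Harper, \emph{A note on the maximum of the Riemann zeta function, and log-correlated random variables}, arXiv:1304.0677 (2013).

\bibitem{HP} A. J. Harper, \emph{Pickands' constant $H_\alpha$ does not equal $1/\Gamma(1/\alpha)$, for small $\alpha$}, arXiv:1404.5505 (2014).

\bibitem{HL} A. J. Harper, \emph{Almost sure large fluctuations of random multiplicative functions}, arXiv:2012.15809 (2020).

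\bibitem{K} J.-P. Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec \textbf{9} (1985), 105--150.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory}, Cambridge Univ. Press, 2007.

\bibitem{V} W. Verreault, \emph{Almost sure upper bound for sums of random multiplicative functions and critical chaos}, arXiv:2608.21354 (2026).

\bibitem{W} A. Wintner, \emph{Random factorizations and Riemann's hypothesis}, Duke Math. J. \textbf{11} (1944), 267--275.

\end{thebibliography}

\end{document}
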